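\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newenvironment{Point}[1]{\refstepcounter{equation}\trivlist
  \item[\hskip\labelsep\bfseries\theequation]\textup{(#1)}\ \itshape}{\endtrivlist}
\renewcommand{\theenumi}{\roman{enumi}}

\def\H{\mathscr H}
\def\Schur{\mathscr S}
\def\Sym{\mathfrak S}
\def\ZZ{\mathcal Z}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\J{\mathcal J}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\u{\mathfrak u}
\def\sS{\mathsf S}
\def\sT{\mathsf T}
\def\Eo{E^\circ}
\def\Std{\mathcal T^{\mathrm s}}
\def\SStd{\mathcal T^{\mathrm{ss}}}
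\def\Adm{\mathcal A}
\let\phi\varphi
\let\gedom\trianglerighteq
\let\gdom\vartriangleright
\let\To\longrightarrow
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\ann}{ann}
\def\TExt{\widehat{\Ext}{}}

\title[Tilting modules with arbitrary parameters]{Tilting modules for cyclotomic Schur algebras with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the tilting modules and the Ringel dual of every cyclotomic
$q$--Schur algebra. The ground ring is any commutative ring, $q$ is any unit,
the parameters $Q_1,\dots,Q_r$ may be equal or zero, and the weight poset is any
saturated set. We then determine exactly when Mathas's hom--spaces are tilting
modules and in which degrees the Schur functor preserves extensions between
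modules with Weyl filtrations. Over a field this gives the dominant dimension.
One ingredient is that the Ariki--Koike algebra is symmetric even when the
$Q_s$ are not invertible.
\end{abstract}
\maketitle

\section{Introduction}

The cyclotomic $q$--Schur algebras of Dipper, James and Mathas \cite{DJM} are
quasi--hereditary, so Ringel's theory \cite{Ringel} attaches to each of them a
family of tilting modules and a Ringel dual. In this paper we describe both, with
no restriction on the ground ring, the parameters or the weight poset.

When $r=1$ these algebras are the $q$--Schur algebras, and Donkin
\cite{Donkin:tilt,Donkin:book} obtained their tilting modules from exterior
powers. The general case was taken up by Mathas \cite{M:tilt}. Let $\H$ be the
Ariki--Koike algebra over $R$ with parameters $q,Q_1,\dots,Q_r$. It has
permutation modules $M(\mu)=m_\mu\H$ and signed permutation modules
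$N(\alpha)=n_\alpha\H$, and the cyclotomic $q$--Schur algebra $\Schur(\Lambda)$ is
the endomorphism algebra of $M(\Lambda)=\bigoplus_{\mu\in\Lambda}M(\mu)$. The main
theorem of \cite{M:tilt} identifies the indecomposable tilting modules with the
indecomposable summands of the modules
\[E(\alpha)=\Hom_\H\big(M(\Lambda),N(\alpha)\big).\]
It assumes that $R$ is a field, that $\Lambda$ contains every multipartition of $n$,
and that $Q_1,\dots,Q_r$ are distinct and non--zero.

Some of the excluded cases have since been reached by other routes. Hu and Mathas
constructed the tilting modules of the quiver Schur algebras of linear quivers
\cite{HM:quiver}, and they treat Ringel duality for cyclotomic Schur algebras over a
field in \cite{HM:Fayers}. Ringel duality is also understood for category
$\mathcal O$ of a rational Cherednik algebra \cite{GGOR} and for Webster's
diagrammatic algebras \cite{Webster}, both of which include cyclotomic Schur algebras
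up to Morita equivalence. So, over a field, with $q\ne1$ and non--zero parameters, we
do not claim the identity of the Ringel dual as new. We know of no earlier
construction which covers all parameters or all rings.

We replace $E(\alpha)$ by its submodule
\[\Eo(\alpha)=\bigoplus_{\mu\in\Lambda}n_\alpha\H m_\mu,\]
which consists of the maps that factor through a projective $\H$--module.
Theorem~\ref{main} shows that $\Eo(\alpha)$ is always a self--dual tilting module,
that it commutes with base change, and that every tilting module is a summand of a
sum of such modules. Theorem~\ref{ringel} identifies the Ringel dual with an explicit
quotient of the cyclotomic Schur algebra with parameters $q^{-1},Q_r,\dots,Q_1$.
These theorems assume only that $q$ is a unit.

It remains to compare $\Eo(\alpha)$ with $E(\alpha)$. Suppose that $\Lambda$ contains
every multipartition of $n\ge2$. We show that all of the $E(\alpha)$ are tilting
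modules if and only if $(1+q)\prod_{s<t}(Q_s-Q_t)$ is not a zero divisor. (In
particular, the case $q=-1$ has to be excluded from the theorem of \cite{M:tilt}; see
Remark~\ref{minus one}.) This is the first case of a more general criterion. Put
$[i]=1+q+\dots+q^{i-1}$ and, for $k\ge0$,
\begin{equation}\label{Pk}
P_k=\prod_{i=1}^{\min(k+1,n)}[i]\ \cdot\prod_{1\le s<t\le r}\
      \prod_{|d|<\min(k,n)}(q^dQ_s-Q_t).
\end{equation}
Theorem~\ref{faithful} says that the Schur functor preserves $\Ext^i$ between modules
with Weyl filtrations, for all $i<k$, if and only if $P_{k-1}$ is a unit and $P_k$ is
not a zero divisor. Over a field it follows that $\Schur(\Lambda)$ has dominant
dimension $2\delta$, where $\delta$ is the least $k$ with $P_k=0$.

For $r=1$ results of this kind are due to Kleshchev and Nakano \cite{KN}, Hemmer and
Nakano \cite{HN}, Fang and Koenig \cite{FK}, Fang and Miyachi \cite{FM} and, over
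rings, Cruz \cite{Cruz}. For $r>1$, Rouquier \cite[\S6]{Rouquier} used
\cite{M:tilt} to give sufficient conditions for $\Hom$ and $\Ext^1$ to be preserved.
The form of our answer is suggested by Cherednik algebras, where the faithfulness of
the KZ functor is governed by codimensions of supports \cite{GGOR,Losev}.

The paper is organized as follows. Section~2 collects what we need from \cite{DJM}.
Section~3 introduces a family of left ideals of $\H$ and shows that $\H$ is a
symmetric algebra for all parameters; Malle and Mathas \cite{MM} proved this when the
$Q_s$ are invertible. Section~4 constructs the tilting modules and section~5 computes
the Ringel dual. Section~6 uses the ideals of section~3 to build resolutions of
permutation modules, and from these we obtain the results on the Schur functor.

\section{Cyclotomic Schur algebras}

Fix $n,r\ge1$, a non--zero commutative ring $R$, a unit $q\in R$ and arbitrary
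elements $Q_1,\dots,Q_r\in R$. Modules are right modules unless we say otherwise. The
{\sf Ariki--Koike algebra} $\H=\H_n$ is generated by $T_0,\dots,T_{n-1}$ subject to
the braid relations of type $B_n$ and
\[(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\le i<n).\]
This is the normalization of \cite{DJM}; our $q$ is the $q^2$ of \cite{M:tilt}. Let
$*$ be the anti--involution fixing each $T_i$. Put $L_1=T_0$ and
$L_{j+1}=q^{-1}T_jL_jT_j$. The $L_j$ commute, and for $i\ge1$ the generator $T_i$
commutes with every polynomial in $L_1,\dots,L_n$ which is symmetric in $L_i$ and
$L_{i+1}$. Write $s_i=(i,i+1)\in\Sym_n$.

\begin{Point}{Ariki--Koike \cite[Theorem 3.10]{AK}}\label{AK}
The elements $L_1^{b_1}\cdots L_n^{b_n}T_w$, with $0\le b_j<r$ and $w\in\Sym_n$, form
an $R$--basis of $\H$.
\end{Point}

Thus $\H_l$ is a subalgebra of $\H$ for $l\le n$, as is the Hecke algebra $\H(W)$ of
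each Young subgroup $W$ of $\Sym_n$. Also $\H=\H_\ZZ\otimes_\ZZ R$, where $\H_\ZZ$ is
the algebra over the ring $\ZZ=\mathbb Z[q^{\pm1},Q_1,\dots,Q_r]$ in which the
parameters are indeterminates.

We use the notation of \cite{DJM,M:tilt} for multicompositions and multipartitions of
$n$ with $r$ components, and for the dominance order $\gedom$. Let $\t^\mu$ be the
tableau of shape $\mu$ filled in order along its rows, and let $\Sym_\mu$ be its row
stabilizer. For a row standard $\lambda$--tableau $\t$ define $d(\t)\in\Sym_n$ by
$\t=\t^\lambda d(\t)$, and let $\comp_\t(j)$ be the number of the component containing
$j$. Put $c_\mu=\comp_{\t^\mu}$. The set of standard $\lambda$--tableaux is
$\Std(\lambda)$. The conjugate $\lambda'$ of a multipartition, or $\t'$ of a tableau,
is obtained by transposing each component and reversing the order of the components.
Conjugation reverses dominance.

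Let $\mu(\t)$ be obtained from $\t$ by replacing $j$ with $(i,s)$ when $j$ is in row
$i$ of component $s$ of $\t^\mu$. Order these pairs first by $s$ and then by $i$. For
standard $\t$, the tableau $\mu(\t)$ is {\sf semistandard} if its columns strictly
increase and $\comp_\t(j)\le c_\mu(j)$ for all $j$. Let $\SStd_\mu(\lambda)$ be the set
of semistandard $\lambda$--tableaux of type $\mu$; all of them arise in this way. This
set is empty unless $\lambda\gedom\mu$, and it has one element if $\lambda=\mu$.

For $1\le p\le r$ put $g_p(x)=\prod_{s>p}(x-Q_s)$. Define
\[x_\mu=\sum_{w\in\Sym_\mu}T_w,\qquad u^+_\mu=\prod_{j=1}^ng_{c_\mu(j)}(L_j),\qquad
  m_\mu=x_\mu u_\mu^+=u_\mu^+x_\mu,\]
and let $M(\mu)=m_\mu\H$. For $\s,\t\in\Std(\lambda)$ put
$m_{\s\t}=T_{d(\s)}^*m_\lambda T_{d(\t)}$. For $\sS\in\SStd_\mu(\lambda)$ let
$m_{\sS\t}$ be the sum of the $m_{\s\t}$ with $\mu(\s)=\sS$, and define $m_{\s\sT}$ and
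$m_{\sS\sT}$ in the same way.

\begin{Point}{\cite[Theorems 3.26 and 4.14]{DJM}}\label{bases}
The $m_{\s\t}$ form a cellular basis of $\H$. The $m_{\sS\t}$, with $\sS$ semistandard
of type $\mu$ and $\t$ standard, form a basis of $M(\mu)$.
\end{Point}

In particular, $M(\mu)$ is an $R$--module direct summand of $\H$. The cell modules of
$\H$ are the Specht modules $S(\lambda)$, with bases $\{m_\t\mid\t\in\Std(\lambda)\}$.

A finite set $\Lambda$ of multicompositions is {\sf saturated} if it contains every
multipartition which dominates one of its elements. Fix such a set, and let $\Lambda^+$
be the set of multipartitions in it. The {\sf cyclotomic $q$--Schur algebra} is
$\Schur=\Schur(\Lambda)=\End_\H(M(\Lambda))$, where
$M(\Lambda)=\bigoplus_{\mu\in\Lambda}M(\mu)$. Let $\phi_\mu\in\Schur$ be the projection
onto $M(\mu)$.

\begin{Point}{\cite[Theorem 6.6]{DJM}}\label{Sbasis}
For $\lambda\in\Lambda^+$, $\mu,\nu\in\Lambda$, $\sS\in\SStd_\mu(\lambda)$ and
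$\sT\in\SStd_\nu(\lambda)$ there is a map $\phi_{\sS\sT}\colon M(\nu)\to M(\mu)$ with
$\phi_{\sS\sT}(m_\nu)=m_{\sS\sT}$. These maps form a cellular basis of $\Schur$.
\end{Point}

The cellular anti--involution satisfies $\phi^*(m_\mu)=\phi(m_\nu)^*$ for
$\phi\colon M(\nu)\to M(\mu)$. It makes $X^\circledast=\Hom_R(X,R)$ into a right
$\Schur$--module whenever $X$ is one. The cell module for $\lambda\in\Lambda^+$ is the
{\sf Weyl module} $\Delta(\lambda)$. It is the submodule of
$\Hom_\H(M(\Lambda),S(\lambda))$ with basis the maps
$\phi_\sT\colon m_\mu\mapsto\sum_{\mu(\t)=\sT}m_\t$, for $\mu\in\Lambda$ and
$\sT\in\SStd_\mu(\lambda)$; see \cite[\S2]{M:tilt}. Put
$\nabla(\lambda)=\Delta(\lambda)^\circledast$. A {\sf Weyl filtration} is a finite
filtration whose quotients are Weyl modules. A module is {\sf tilting} if it has both a
Weyl filtration and a finite filtration with quotients of the form $\nabla(\lambda)$.

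The following fact is standard. We recall the proof because $R$ is arbitrary.

\begin{Lemma}\label{DeltaNabla}
Let $\lambda,\nu\in\Lambda^+$. Then $\Ext^1_\Schur(\Delta(\lambda),\nabla(\nu))=0$. The
module $\Hom_\Schur(\Delta(\lambda),\nabla(\nu))$ is zero if $\lambda\ne\nu$. If
$\lambda=\nu$ then restriction to the $\lambda$--weight spaces identifies it with $R$.
\end{Lemma}

\begin{proof}
By (\ref{Sbasis}) the projective module $\phi_\lambda\Schur$ maps onto
$\Delta(\lambda)$, with a kernel $K$ which is filtered by modules $\Delta(\rho)$ with
$\rho\gdom\lambda$. Now $\Hom_\Schur(\Delta(\rho),\nabla(\nu))$ embeds in
$\nabla(\nu)\phi_\rho$, which is zero unless $\nu\gedom\rho$. Unless $\nu\gdom\lambda$
we therefore have $\Hom_\Schur(K,\nabla(\nu))=0$, so the $\Ext^1$ group vanishes and the
$\Hom$ group is $\nabla(\nu)\phi_\lambda$. If $\nu\gdom\lambda$, apply $\circledast$ to
interchange $\lambda$ and $\nu$.
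\end{proof}

Finally, let $\H^\sharp$ be the Ariki--Koike algebra with parameters
$q^{-1},Q_r,\dots,Q_1$. There is an isomorphism $\H^\sharp\to\H$ with $T_0\mapsto T_0$
and $T_i\mapsto-q^{-1}T_i$ for $i\ge1$. It preserves $*$ and the $L_j$, and it sends
$m_\alpha$ to $n_\alpha=y_\alpha u_\alpha^-=u_\alpha^-y_\alpha$, where
\[y_\alpha=\sum_{w\in\Sym_\alpha}(-q)^{-\ell(w)}T_w,\qquad
  u_\alpha^-=\prod_{j=1}^n\ \prod_{s\le r-c_\alpha(j)}(L_j-Q_s).\]
It also sends $n_\alpha$ to $m_\alpha$. We call this isomorphism {\sf twisting}. Put
$N(\alpha)=n_\alpha\H$. By twisting (\ref{bases}), $N(\alpha)$ is an $R$--module direct
summand of $\H$ and is free of rank
$\sum_\lambda\#\SStd_\alpha(\lambda)\,\#\Std(\lambda)$.

\section{Component ideals and a symmetrizing form}

A {\sf colouring} is a map $c\colon\{1,\dots,n\}\to\{1,\dots,r\}$. We compare colourings
pointwise. If $a$ is a weakly increasing colouring, let $\Sym_a$ be its stabilizer and
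put $u_a=\prod_jg_{a(j)}(L_j)$. This element commutes with $\H(\Sym_a)$. Let $\B_c$ be
the span of the $m_{\s\t}$ with $\comp_\t=c$, so that $\H=\bigoplus_c\B_c$, and put
\[\J_{j,p}=\bigoplus_{c(j)\le p}\B_c\qquad(1\le j\le n,\ 1\le p\le r).\]
The next lemma is a repackaging of (\ref{bases}).

\begin{Lemma}\label{ideals}
Let $a$ denote a weakly increasing colouring.
\begin{enumerate}
\item The maps $h\otimes h'\mapsto hu_ah'$ give an isomorphism of
$\H(\Sym_n)$--bimodules
$\bigoplus_a\H(\Sym_n)\otimes_{\H(\Sym_a)}\H(\Sym_n)\cong\H$.
\item $\H u_a=\bigoplus_{c\le a}\B_c=\bigcap_j\J_{j,a(j)}$. Both this module and its
complement $\bigoplus_{c\not\le a}\B_c$ are $(\H(\Sym_n),\H(\Sym_a))$--bimodules.
\item $\J_{j,p}T_j=\J_{j+1,p}$ for $j<n$, and $\J_{j,p}T_i=\J_{j,p}$ if $i\ge1$ and
$i\ne j-1,j$.
\item $\J_{j,p}$ is the left ideal $\H g_p(L_1)T_1\cdots T_{j-1}$.
\end{enumerate}
\end{Lemma}

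\begin{proof}
Let $c$ be a rearrangement of $a$, and let $d_c$ be the permutation which maps each
$a^{-1}(s)$ onto $c^{-1}(s)$ preserving order. The $d_c$ are the distinguished right
coset representatives of $\Sym_a$. If $\comp_\t=c$ then $d(\t)=wd_c$ with $w\in\Sym_a$,
and $\t^\lambda w$ is standard. Apply (\ref{bases}) with $r=1$ to each tensor factor of
$\H(\Sym_a)$. This shows that the $m_{\s\t}$ with $\comp_\s=b$ and $\comp_\t=c$ are the
elements $T_{d_b}^*u_ahT_{d_c}$, where $h$ runs over a basis of $\H(\Sym_a)$. Part (i)
follows, and $\B_c=\H(\Sym_n)u_aT_{d_c}$.

If $c(i)=c(i+1)$ then $T_{d_c}T_i=T_{i'}T_{d_c}$ with $s_{i'}\in\Sym_a$, so
$\B_cT_i=\B_c$. If $c(i)<c(i+1)$ then $T_{d_c}T_i=T_{d_{cs_i}}$, so
$\B_cT_i=\B_{cs_i}$. In every case $\B_c+\B_{cs_i}$ is stable under $T_i^{\pm1}$. This
proves the statements about bimodules in (ii) and the second claim of (iii). For the
first claim of (iii), note that the sum of the $\B_c$ with $c(j),c(j+1)\le p$ is stable
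under $T_j^{\pm1}$, and that $\B_cT_j=\B_{cs_j}$ when $c(j)\le p<c(j+1)$.

The formula for $\H u_a$ is (\ref{bases}) for the multipartition $\mu$ with $c_\mu=a$
whose rows all have length one. Taking $a=(p,r,\dots,r)$ gives $\J_{1,p}=\H g_p(L_1)$,
and (iv) now follows from (iii).
\end{proof}

An $R$--algebra $A$, free of finite rank, is {\sf symmetric} if it has a linear form
$\sigma$ such that $\sigma(hh')=\sigma(h'h)$ and such that this bilinear form has
invertible Gram determinant. Let $\tau(h)$ be the coefficient of $1$ when $h\in\H$ is
written in the basis (\ref{AK}).

\begin{Point}{Bremke--Malle \cite{BM}, Malle--Mathas \cite{MM}}\label{tau}
The form $\tau$ satisfies $\tau(hh')=\tau(h'h)$. It is a symmetrizing form if
$Q_1,\dots,Q_r$ are units.
\end{Point}

Since $(L_1^{b_1}\cdots L_n^{b_n}T_w)^*=T_{w^{-1}}L_1^{b_1}\cdots L_n^{b_n}$, it follows
that $\tau(h^*)=\tau(h)$. We remove the condition on the $Q_s$ by rescaling $\tau$ by a
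central element.

\begin{Theorem}\label{symmetric}
Let $z=L_1\cdots L_n$. The formula $\sigma(h)=(Q_1\cdots Q_r)^{-n}\tau(zh)$ defines a
symmetrizing form $\H_\ZZ\to\ZZ$, and $\sigma(h^*)=\sigma(h)$. Hence $\H$ is a symmetric
$R$--algebra for all choices of $Q_1,\dots,Q_r$.
\end{Theorem}

\begin{proof}
As $z$ is central and $z^*=z$, the form $\sigma$ is a $*$--invariant trace. To see that it
takes values in $\ZZ$ it is enough, by Lemma~\ref{ideals}(i) and the trace property, to
consider $\tau(zu_ah)$ with $h\in\H(\Sym_n)$.

Suppose that $a(n)\ge2$. Then $g_{a(n)}$ has degree at most $r-2$, so
$zu_a\in\sum_{b=1}^{r-1}L_n^b\H_{n-1}$. Hence $\tau(zu_ah)=0$ by (\ref{AK}). Otherwise
$a$ is constant with value $1$. Then $u_a$ is central and $u_aL_1=Q_1u_a$, so
$zu_ah=Q_1^nu_ah'$ for some $h'\in\H(\Sym_n)$. Since $u_a$ has degree $r-1$ in each $L_j$,
\[\tau(zu_ah)=Q_1^ng_1(0)^n\tau(h')=\pm(Q_1\cdots Q_r)^n\tau(h').\]
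So $\sigma(\H_\ZZ)\subseteq\ZZ$.

Let $D\in\ZZ$ be the Gram determinant of $\sigma$ on the basis (\ref{AK}). Grade $\H_\ZZ$
by giving $T_0,Q_1,\dots,Q_r$ degree $1$ and $q,T_1,\dots,T_{n-1}$ degree $0$. Then
$\sigma$ is homogeneous of degree $-n(r-1)$, and the average degree of the basis elements
is $n(r-1)/2$. Therefore $D$ is homogeneous of degree $0$; that is,
$D\in\mathbb Z[q^{\pm1}]$. If we invert the $Q_s$ then $z$ becomes a unit, so $D$ becomes
a unit by (\ref{tau}). Hence $D$ is a unit of $\mathbb Z[q^{\pm1}]$.
\end{proof}

Let $A$ be a symmetric $R$--algebra. An {\sf $A$--lattice} is a finitely generated
$A$--module which is projective over $R$. Composition with $\sigma$ identifies
$X^\vee=\Hom_A(X,A)$ with $\Hom_R(X,R)$, so $X\mapsto X^\vee$ is an exact duality between
right and left lattices. If $vA$ is an $R$--module direct summand of $A$ then every map
$vA\to A$ therefore extends to $A$, and evaluation at $v$ identifies $(vA)^\vee$ with
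$Av$. In particular, as in \cite[\S5]{DJM},
\[\M:=\Hom_\H(M(\Lambda),\H)=\bigoplus_{\mu\in\Lambda}\H m_\mu .\]
This is an $(\H,\Schur)$--bimodule.

\section{The cyclotomic tilting modules}

Throughout this section $\Lambda$ is any saturated set and $\alpha$ is any
multicomposition of $n$, not necessarily in $\Lambda$.

\begin{Definition}
Let $E(\alpha)=\Hom_\H(M(\Lambda),N(\alpha))$, and let $\Eo(\alpha)$ be its
$\Schur$--submodule $n_\alpha\M$.
\end{Definition}

The $\mu$--weight spaces of these two modules are $n_\alpha\H\cap\H m_\mu$ and
$n_\alpha\H m_\mu$, respectively. To find a basis of $\Eo(\alpha)$ we use a basis of
$N(\alpha)$ which is due to Mathas \cite[\S5]{M:tilt}. We include a proof, in order to make
clear that nothing is required of the parameters.

Call a standard tableau $\s$ {\sf admissible} if $\alpha(\s')$ is semistandard. This means
that
\begin{itemize}
\item[(a)] no two entries in the same row of $\t^\alpha$ are in the same row of $\s$; and
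\item[(b)] $\comp_\s(j)+c_\alpha(j)>r$ for all $j$.
\end{itemize}
Let $\Adm_\alpha(\lambda)$ contain one admissible $\lambda$--tableau $\s$ for each possible
value of $\alpha(\s)$. Then $\#\Adm_\alpha(\lambda)=\#\SStd_\alpha(\lambda')$.

\begin{Proposition}\label{Nbasis}
Let $\s,\u,\t\in\Std(\lambda)$. If $\s$ is not admissible then $n_\alpha m_{\s\t}=0$. If
$\alpha(\s)=\alpha(\u)$ then $n_\alpha m_{\s\t}=\pm n_\alpha m_{\u\t}$, with a sign
independent of $\t$. The elements $n_\alpha m_{\s\t}$, with $\s\in\Adm_\alpha(\lambda)$,
$\t\in\Std(\lambda)$ and $\lambda$ a multipartition of $n$, form a basis of $N(\alpha)$.
\end{Proposition}

\begin{proof}
Let $\s$ be row standard and let $s_i\in\Sym_\alpha$. Then $n_\alpha\in\H(q-T_i)$, so
$n_\alpha T_i=-n_\alpha$. If $i$ and $i+1$ are in different rows of $\s$ then
$T^*_{d(\s s_i)}=T_i^{\pm1}T^*_{d(\s)}$, so replacing $\s$ by $\s s_i$ changes the sign of
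$n_\alpha T^*_{d(\s)}m_\lambda$. By such moves we can arrange that the entries from each row
of $\t^\alpha$ appear in increasing order when the rows of $\s$ are read in turn. The
resulting tableau $\s_0$ depends only on $\alpha(\s)$, which proves the second claim. If (a)
fails then $i$ and $i+1$ are in the same row of $\s_0$ for some $s_i\in\Sym_\alpha$. Then
$(q-T_i)T^*_{d(\s_0)}m_\lambda=0$, and so $n_\alpha m_{\s\t}=0$.

Suppose that (b) fails at $j$, and put $p=\comp_\s(j)$. Then $u_\alpha^-$ is a multiple of
$v=\prod_{i\le j}\prod_{s\le p}(L_i-Q_s)$. This element commutes with $T_1,\dots,T_{j-1}$,
and $vg_p(L_1)=0$. By Lemma~\ref{ideals}(iv) we have
$m_{\s\t}\in\J_{j,p}^*=T_{j-1}\cdots T_1g_p(L_1)\H$, so $vm_{\s\t}=0$.

Hence the listed elements span the free module $N(\alpha)$. Their number is its rank, so they
form a basis.
\end{proof}

\begin{Proposition}\label{filtration}
For $\mu\in\Lambda$, the module $n_\alpha\H m_\mu$ is an $R$--module direct summand of $\H$
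with basis
\[\{\,n_\alpha m_{\s\sT}\mid \s\in\Adm_\alpha(\lambda),\ \sT\in\SStd_\mu(\lambda),\
   \lambda\in\Lambda^+\}.\]
The module $\Eo(\alpha)$ has a Weyl filtration in which $\Delta(\lambda)$ occurs
$\#\SStd_\alpha(\lambda')$ times. For $\lambda\in\Lambda^+$ there is an exact sequence
\begin{equation}\label{ses}
0\To\Delta(\lambda)\To\Eo(\lambda')\To C(\lambda)\To0
\end{equation}
in which $C(\lambda)$ is filtered by Weyl modules $\Delta(\nu)$ with $\lambda\gdom\nu$.
\end{Proposition}

\begin{proof}
The $m_{\s\sT}$ form a basis of $\H m_\mu$ by (\ref{bases}), and their shapes lie in
$\Lambda^+$ because $\Lambda$ is saturated. So the listed elements span $n_\alpha\H m_\mu$ by
Proposition~\ref{Nbasis}. They are the sums of pairwise disjoint non--empty subsets of our
basis of $N(\alpha)$. Hence they are linearly independent and they span a direct summand of
$N(\alpha)$, and therefore of $\H$.

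List the multipartitions as $\lambda_1,\lambda_2,\dots$, with $i<j$ whenever
$\lambda_i\gdom\lambda_j$. Let $\H^i$ be the ideal spanned by the $m_{\s\t}$ of shapes
$\lambda_1,\dots,\lambda_i$. Then $\M^i=\Hom_\H(M(\Lambda),\H^i)$ is a sub--bimodule of $\M$,
and it is spanned by the $m_{\s\sT}$ of these shapes. Suppose that $\lambda_i\in\Lambda^+$.
For fixed $\s\in\Std(\lambda_i)$ the map $m_\t\mapsto m_{\s\t}$ embeds $S(\lambda_i)$ in
$\H^i/\H^{i-1}$, so $\phi_\sT\mapsto m_{\s\sT}$ is a homomorphism
$\Delta(\lambda_i)\to\M^i/\M^{i-1}$. Multiplying by $n_\alpha$ gives a homomorphism
\[\bigoplus_{\s\in\Adm_\alpha(\lambda_i)}\Delta(\lambda_i)\To n_\alpha\M^i/n_\alpha\M^{i-1}.\]
It sends a basis to a basis, so it is an isomorphism. If $\lambda_i\notin\Lambda^+$ then
$\M^i=\M^{i-1}$. This gives the filtration. Finally, $\SStd_{\lambda'}(\nu')$ is empty unless
$\lambda\gedom\nu$, and it has one element when $\nu=\lambda$. This gives (\ref{ses}).
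\end{proof}

\begin{Proposition}\label{selfdual}
The $\Schur$--module $\Eo(\alpha)$ is isomorphic to $\Eo(\alpha)^\circledast$.
\end{Proposition}

\begin{proof}
Declare distinct weight spaces to be orthogonal, and for $b,b'\in\H$ put
\[\langle n_\alpha bm_\mu,\,n_\alpha b'm_\mu\rangle=\sigma(n_\alpha bm_\mu{b'}^*).\]
By Theorem~\ref{symmetric} the right hand side equals $\sigma(n_\alpha b'm_\mu b^*)$, so the
form is well defined and symmetric. Every linear functional on $n_\alpha\H m_\mu$ extends to
$\H$ by Proposition~\ref{filtration}, so it has the form $x\mapsto\sigma(x{b'}^*)$. Thus the
form induces a surjection from $\Eo(\alpha)$ onto its dual. This is an isomorphism because
both modules are free of the same finite rank.

Let $\phi\colon M(\nu)\to M(\mu)$ and write $\phi(m_\nu)=m_\mu h$, so that
$\phi^*(m_\mu)=h^*m_\mu$. If $x\in n_\alpha\H m_\mu$ and $y=n_\alpha bm_\nu$ then $x\phi=xh$
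and $y\phi^*=n_\alpha bh^*m_\mu$. Hence
$\langle x\phi,y\rangle=\sigma(xhb^*)=\langle x,y\phi^*\rangle$, as required.
\end{proof}

When $R$ is a field, let $T(\lambda)$ be the indecomposable tilting module in which
$\Delta(\lambda)$ occurs once and every other $\Delta(\nu)$ which occurs has
$\lambda\gdom\nu$. By \cite{Ringel}, the tilting modules are the direct sums of the
$T(\lambda)$. We can now prove our main theorem.

\begin{Theorem}\label{main}
Let $R$ be any commutative ring, $q\in R$ any unit, $Q_1,\dots,Q_r$ any elements of $R$, and
$\Lambda$ any saturated set of multicompositions.
\begin{enumerate}
\item Each $\Eo(\alpha)$ is a self--dual tilting module, and
$\Eo(\alpha)\cong\Eo(\alpha)_\ZZ\otimes_\ZZ R$.
\item Every tilting $\Schur(\Lambda)$--module is a direct summand of a finite direct sum of
modules $\Eo(\lambda')$ with $\lambda\in\Lambda^+$.
\item If $R$ is a field and $\lambda\in\Lambda^+$ then
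$\Eo(\lambda')\cong T(\lambda)\oplus\bigoplus_{\lambda\gdom\nu}T(\nu)^{e_{\lambda\nu}}$ for
some integers $e_{\lambda\nu}\ge0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) follows from Propositions \ref{filtration} and \ref{selfdual}, and (iii) follows
from (i) and (\ref{ses}).

For (ii), we claim that every module $X$ with a Weyl filtration embeds in a finite direct sum
$U$ of modules $\Eo(\lambda')$ in such a way that $U/X$ has a Weyl filtration. For Weyl
modules this is (\ref{ses}). Suppose that $0\to X_1\to X\to X_2\to0$ is exact and that we
have such embeddings $X_i\to U_i$. The map $X_1\to U_1$ extends to $X$, since
$\Ext^1_\Schur(X_2,U_1)=0$ by Lemma~\ref{DeltaNabla}. So $X$ embeds in $U_1\oplus U_2$, and
the cokernel is an extension of $U_2/X_2$ by $U_1/X_1$. This proves the claim. If $X$ is
tilting then $\Ext^1_\Schur(U/X,X)=0$, so $X$ is a summand of $U$.
\end{proof}

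\section{Ringel duality}

Let $\Pi$ be the set of all multipartitions of $n$ and put
$\Eo=\bigoplus_{\alpha\in\Pi}\Eo(\alpha)$. By Theorem~\ref{main} this is a full tilting
module, so $\End_\Schur(\Eo)$ is a Ringel dual of $\Schur$. We write endomorphisms on the
left. Let
\[\Schur'=\End_\H\Big(\bigoplus_{\alpha\in\Pi}N(\alpha)\Big).\]
By twisting, $\Schur'$ is the cyclotomic Schur algebra with parameters $q^{-1},Q_r,\dots,Q_1$
and weight poset $\Pi$. We use primes for its basis elements, idempotents, Weyl modules and
simple modules. Let $I(\Lambda)$ be the span of the $\phi'_{\sS\sT}$ whose shape $\nu$
satisfies $\nu'\notin\Lambda^+$. This set of shapes is closed upwards under dominance, so
$I(\Lambda)$ is an ideal.

Let $\omega=((0),\dots,(0),(1^n))$. Then $m_\omega=n_\omega=1$, and $\omega\in\Lambda$ if and
only if $\Lambda^+=\Pi$. In that case $I(\Lambda)=0$, $\phi_\omega\Schur\phi_\omega=\H$ and
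$\M=\phi_\omega\Schur$.

\begin{Theorem}\label{ringel}
For all $R$, all parameters and all saturated sets $\Lambda$, composition of maps induces an
isomorphism $\Schur'/I(\Lambda)\cong\End_{\Schur(\Lambda)}(\Eo)$.
\end{Theorem}

\begin{proof}
A map $N(\alpha)\to N(\beta)$ sends $n_\alpha\H m_\mu$ into $n_\beta\H m_\mu$, so composition
gives an algebra homomorphism $\Schur'\to\End_\Schur(\Eo)$.

First suppose that $\omega\in\Lambda$. Restriction to $\omega$--weight spaces gives a map
\[\Hom_\Schur(\Eo(\alpha),\Eo(\beta))\To\Hom_\H(N(\alpha),N(\beta))\]
which is left inverse to composition. It is injective because
$\Eo(\alpha)=n_\alpha\phi_\omega\Schur$ is generated by its $\omega$--weight space. So both
maps are bijective. (Compare \cite[\S2]{HM:Fayers}.)

In general, put $\hat\Schur=\Schur(\Lambda\cup\Pi)$ and
$\varepsilon=\sum_{\mu\in\Lambda}\phi_\mu$, so that $\Schur=\varepsilon\hat\Schur\varepsilon$.
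The exact functor $X\mapsto X\varepsilon$ sends $\Eo(\alpha)$ to $\Eo(\alpha)$. It sends
$\Delta(\lambda)$ and $\nabla(\lambda)$ to the corresponding $\Schur$--modules if
$\lambda\in\Lambda^+$, and to zero otherwise. Suppose that $X$ is filtered by Weyl modules and
$Y$ by their duals. Then
\[\Hom_{\hat\Schur}(X,Y)\To\Hom_\Schur(X\varepsilon,Y\varepsilon)\]
is surjective. Indeed, by Lemma~\ref{DeltaNabla} both sides are exact in such $X$ and $Y$, and
the map is surjective when $X=\Delta(\lambda)$ and $Y=\nabla(\nu)$. Hence
$\Schur'\to\End_\Schur(\Eo)$ is surjective. The same lemma shows that $\End_\Schur(\Eo)$ is
free of rank
\[\sum_{\lambda\in\Lambda^+}\Big(\sum_{\alpha\in\Pi}\#\SStd_\alpha(\lambda')\Big)^2,\]
which is the rank of $\Schur'/I(\Lambda)$. It remains to check that $I(\Lambda)$ acts as zero.
If $\phi'_{\sS\sT}$ has shape $\nu$ then it maps $n_\alpha\H m_\mu$ into $\H n_\nu\H m_\mu$. By
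Proposition~\ref{filtration} this is zero unless $\nu'\gedom\lambda$ for some
$\lambda\in\Lambda^+$, in which case $\nu'\in\Lambda^+$.
\end{proof}

\begin{Corollary}
Suppose that $R$ is a field, $\alpha\in\Pi$ and $\lambda,\nu\in\Lambda^+$. Then $T(\lambda)$
occurs in $\Eo(\alpha)$ with multiplicity $\dim L'(\lambda')\phi'_\alpha$, and
\[[T(\lambda):\Delta(\nu)]=[\Delta'(\nu'):L'(\lambda')].\]
\end{Corollary}

\begin{proof}
The functor $\Hom_\Schur(\Eo,-)$ identifies the tilting modules with the projective
$\Schur'/I(\Lambda)$--modules, and it sends $\Eo(\alpha)$ to $\phi'_\alpha(\Schur'/I(\Lambda))$.
The projective cover of $L'(\lambda')$ occurs in this module $\dim L'(\lambda')\phi'_\alpha$
times. For $\lambda,\alpha'\in\Lambda^+$ these numbers form a unitriangular matrix. Comparing
with Theorem~\ref{main}(iii) shows, by induction on $\lambda$, that $T(\lambda)$ corresponds to
the projective cover of $L'(\lambda')$. This is the first claim. Next,
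$[\Eo(\alpha):\Delta(\nu)]=\#\SStd_\alpha(\nu')=\dim\Delta'(\nu')\phi'_\alpha$, so
\[\sum_{\lambda\in\Lambda^+}[T(\lambda):\Delta(\nu)]\dim L'(\lambda')\phi'_\alpha
 =\sum_{\lambda\in\Lambda^+}[\Delta'(\nu'):L'(\lambda')]\dim L'(\lambda')\phi'_\alpha.\]
Inverting the unitriangular matrix gives the second claim.
\end{proof}

\section{Faithfulness of the Schur functor}

From now on assume that $\omega\in\Lambda$. The {\sf Schur functor} $F\colon X\mapsto
X\phi_\omega$ takes $\Schur$--modules to $\H$--modules. It is exact, and its right adjoint is
$G=\Hom_\H(M(\Lambda),-)$. We have $F\Eo(\alpha)=N(\alpha)$ and $GN(\alpha)=E(\alpha)$.

For lattices $X$ and $Y$ over a symmetric algebra $A$, let $\TExt^i_A(X,Y)$, for
$i\in\mathbb Z$, be the Tate cohomology groups, computed from a complete projective resolution
of $X$. For $i>0$ these are the usual $\Ext$ groups. For $i=-1$ and $i=0$ they are the kernel
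and the cokernel of the natural map $Y\otimes_AX^\vee\to\Hom_A(X,Y)$. In particular,
\[\TExt^0_\H(M(\Lambda),N(\alpha))=E(\alpha)/\Eo(\alpha).\]

Recall the elements $P_k$ from (\ref{Pk}). Note that $P_0=1$ and that $P_{k-1}$ divides $P_k$.

\begin{Theorem}\label{faithful}
Let $R$ be any commutative ring and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item $P_{k-1}$ is a unit and $P_k$ is not a zero divisor.
\item $\TExt^i_\H(M(\mu),N(\alpha))=0$ for $0\le i<k$, all $\mu\in\Lambda$ and all
multicompositions $\alpha$.
\item The map $\Ext^i_\Schur(X,Y)\to\Ext^i_\H(FX,FY)$ is bijective for $0\le i<k$ whenever $X$
and $Y$ have Weyl filtrations.
\end{enumerate}
\end{Theorem}

The proof needs some preparation. By Ariki's criterion \cite{Ariki}, over a field the algebra
$\H_l$ is semisimple if $[i]\ne0$ for $i\le l$ and $q^dQ_s\ne Q_t$ for $s<t$ and $|d|<l$. (This
also follows from \cite[Theorem 1.1]{DM}, where zero parameters are allowed.) An algebra which is
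finite over $R$ is separable if its fibres at all maximal ideals are separable, and its lattices
are then projective \cite[II.7.1 and II.2.3]{DI}. So we have the following.

\begin{Point}{Ariki}\label{separable}
Suppose that $P_k$ is a unit. Let $A$ be either $\H_l$, with $l\le\min(k,n)$, or the subalgebra
generated by at most $k$ of $T_1,\dots,T_{n-1}$. Then every $A$--lattice is projective.
\end{Point}

All of our resolutions come from one construction. Let $A$ be a symmetric algebra and let
$J_1,\dots,J_m$ be left ideals with intersection $Av$. For $y\in A$, say that the $J_j$ are {\sf
adapted} to $yA$ if $yA$ has an $R$--basis such that each $yJ_j$ is spanned by a subset of this
basis, and $\bigcap_jyJ_j=yAv$. For $I\subseteq\{1,\dots,m\}$ put $C_I=A/\sum_{j\in I}J_j$, and let
$C^l=\bigoplus_{|I|=l}C_I$. The projections $C_I\to C_{I\cup\{j\}}$, with the usual alternating
signs, make $C^\bullet$ into a complex of left modules.

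\begin{Lemma}\label{cube}
Suppose that the $J_j$ are adapted to $A$. Then
\[0\To Av\To C^0\To C^1\To\cdots\To C^m\To0\]
is an exact sequence of lattices. If the $J_j$ are also adapted to $yA$, and $C^l$ is projective
for $l\le k$, then $\TExt^i_A(vA,yA)=0$ for $0\le i<k$.
\end{Lemma}

\begin{proof}
Suppose that the $J_j$ are adapted to $yA$. Since $yA\otimes_AC_I=yA/\sum_{j\in I}yJ_j$, the
complex $yA\otimes_AC^\bullet$ is a direct sum of complexes of $R$--modules indexed by the basis
elements $b$. The summand for $b$ is the augmented cochain complex of the simplex with vertices
$\{j\mid b\notin yJ_j\}$. This is exact unless there are no vertices. So $yA\otimes_AC^\bullet$ has
cohomology $yAv$ in degree $0$ and none elsewhere. Taking $y=1$ gives the first claim.

Dualizing gives a resolution $\cdots\to(C^1)^\vee\to(C^0)^\vee=A\to vA\to0$. For $l\le k$ the module
$(C^l)^\vee$ is projective and $\Hom_A((C^l)^\vee,yA)=yA\otimes_AC^l$. Therefore
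$\Ext^i_A(vA,yA)=0$ for $0<i<k$. Also $\Hom_A(vA,yA)=yAv$, which says that $\TExt^0_A(vA,yA)=0$.
\end{proof}

We apply this lemma to two families of ideals. The first gives the $q$--analogue of the Coxeter
complex \cite{M:Coxeter}.

\begin{Lemma}\label{typeA}
Let $A=\H(\Sym_\mu)$, and consider the left ideals $A(1+T_i)$ for $s_i\in\Sym_\mu$. Their
intersection is $Ax_\mu$. They are adapted to $y_\gamma A$ for every Young subgroup
$\Sym_\gamma\subseteq\Sym_\mu$, and in particular to $A$. If $P_k$ is a unit then $C^l$ is
projective for $l\le k$.
\end{Lemma}

\begin{proof}
Let $D_w=q^{\ell(w)/2}C'_w$ be the Kazhdan--Lusztig basis of $A$ \cite{KL}, rescaled so that it is
defined over $\mathbb Z[q]$. If $w_0$ is the longest element then $D_{w_0}=x_\mu$. If $ws_i<w$ then
$D_w\in A(1+T_i)$, and by comparing ranks these elements form a basis of $A(1+T_i)$. The analogous
statement holds on the other side. Hence $y_\gamma D_w=0$ unless $w$ is minimal in $\Sym_\gamma w$.
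The remaining elements $y_\gamma D_w$ span $y_\gamma A$, so they form a basis, again by comparing
ranks. This basis has the required properties. Finally, $C_I$ is induced from the sign
representation of the subalgebra generated by $\{T_i\mid i\in I\}$, so (\ref{separable}) applies.
\end{proof}

\begin{Lemma}\label{cyclo}
Let $A=\H$ and let $a$ be a weakly increasing colouring. The left ideals $\J_{j,a(j)}$, for
$1\le j\le n$, have intersection $\H u_a$. They are adapted to every $N(\alpha)$, and in particular
to $\H$. If $P_k$ is a unit then $C^l$ is projective for $l\le k$.
\end{Lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{ideals}(ii) and Proposition~\ref{Nbasis}. Let
$I=\{j_1<\dots<j_l\}$ and put $p_i=a(j_i)$. If $j\in I$ and $1\le j-1\notin I$ then, by
Lemma~\ref{ideals}(iii), right multiplication by $T_{j-1}^{-1}$ carries $\J_{j,p}$ to $\J_{j-1,p}$ and
fixes the ideals attached to the other elements of $I$. Repeating this, and then using
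Lemma~\ref{ideals}(iv), we obtain
\[C_I\cong\H\Big/\sum_{i=1}^l\J_{i,p_i}\cong\H\otimes_{\H_l}
   \Big(\H_l\Big/\sum_{i=1}^l\H_l\,g_{p_i}(L_1)T_1\cdots T_{i-1}\Big).\]
The module in brackets is free over $R$, by Lemma~\ref{ideals}(iv) for $\H_l$. If $l\le k$ then it is
projective by (\ref{separable}), and hence so is $C_I$.
\end{proof}

\begin{Proposition}\label{vanishing}
If $P_k$ is a unit then $\TExt^i_\H(M(\mu),N(\alpha))=0$ for $0\le i<k$.
\end{Proposition}

\begin{proof}
We may assume that $k\ge1$. Put $u=u_\mu^+$ and $A=\H(\Sym_\mu)$. By Lemmas \ref{cube} and
\ref{cyclo}, $\Ext^i_\H(u\H,N(\alpha))=0$ for $0<i<k$, and $\Hom_\H(u\H,N(\alpha))$ is the
$A$--module $V=n_\alpha\H u$. By Lemma~\ref{ideals}(i) and (ii), $u\H$ is an $(A,\H)$--bimodule which
is projective over $A$. Hence $M(\mu)\cong x_\mu A\otimes_Au\H$, and there is a spectral sequence
\[\Ext^i_A\big(x_\mu A,\Ext^j_\H(u\H,N(\alpha))\big)\Longrightarrow\Ext^{i+j}_\H(M(\mu),N(\alpha)).\]
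It gives $\Ext^i_\H(M(\mu),N(\alpha))\cong\Ext^i_A(x_\mu A,V)$ for $i<k$. When $i=0$ this isomorphism
identifies $n_\alpha\H m_\mu$ with $Vx_\mu$. So
\[\TExt^i_\H(M(\mu),N(\alpha))\cong\TExt^i_A(x_\mu A,V)\qquad(0\le i<k).\]

Now consider $V$ as an $A$--module. By Proposition~\ref{Nbasis} and Lemma~\ref{ideals}(ii),
\[N(\alpha)=V\oplus n_\alpha\Big(\bigoplus_{c\not\le c_\mu}\B_c\Big)\]
as $A$--modules. By twisting Lemma~\ref{ideals}(ii) and applying $*$, we see that $u^-_\alpha\H$ is a
direct summand of $\H$ as an $(\H(\Sym_\alpha),\H(\Sym_n))$--bimodule. So $N(\alpha)$ is a direct
summand of $y_\alpha\H$ as an $\H(\Sym_n)$--module. Next, by Lemma~\ref{ideals}(i),
\[y_\alpha\H\cong\bigoplus_ay_\alpha\H(\Sym_n)\otimes_{\H(\Sym_a)}\H(\Sym_n).\]
Two applications of the Mackey formula \cite[Theorem 2.7]{DJ} show that the restriction of this module
to $A$ is a direct sum of induced sign modules $y_\gamma A$. Hence $V$ is a direct summand of such a
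sum, and $\TExt^i_A(x_\mu A,V)=0$ for $0\le i<k$ by Lemmas \ref{cube} and \ref{typeA}.
\end{proof}

The same complexes show that this range cannot be improved.

\begin{Proposition}\label{sharp}
Suppose that $P_{l-1}$ is a unit and that $P_l$ is not. Then there are multipartitions $\mu$ and
$\alpha$ with $\TExt^l_\H(M(\mu),N(\alpha))\ne0$. If $P_l$ is a zero divisor then there are
multipartitions $\mu$ and $\alpha$ with $\TExt^{l-1}_\H(M(\mu),N(\alpha))\ne0$.
\end{Proposition}

\begin{proof}
Twisting interchanges $M$ and $N$ and changes each $P_k$ by a unit. So it is enough to prove the
statement with the two arguments of $\TExt$ interchanged.

We have $l\le n$, and $P_l$ is obtained from $P_{l-1}$ by multiplying by elements $\pi$ of the form
$[l+1]$, if $l<n$, or $q^{\pm(l-1)}Q_s-Q_t$ with $s<t$. Choose such a factor $\pi$ which is not a unit,
and which is a zero divisor if $P_l$ is. We will find a subalgebra $A$ of $\H$, central elements $v$ and
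$v'$ of $A$, an exact sequence of $A$--lattices
\begin{equation}\label{syzygy}
0\To vA\To C^0\To\cdots\To C^{l-1}\To v'A\To0
\end{equation}
with each $C^i$ projective, and an algebra map $\chi\colon A/\ann(v)\to R$ such that $\pi$ divides
$\chi(v)$. Here we use $*$ to turn the left modules of Lemma~\ref{cube} into right modules.

If $\pi=[l+1]$, let $\mu=\alpha=((0),\dots,(0),(l+1,1^{n-l-1}))$ and take $A=\H(\Sym_{l+1})$, $v=m_\mu$
and $v'=n_\alpha$. The complex of Lemma~\ref{typeA} ends in the sign representation, so it gives
(\ref{syzygy}). Let $\chi$ be the trivial representation. Then $\chi(v)=[1][2]\cdots[l+1]$.

If $\pi=q^{\pm(l-1)}Q_s-Q_t$, take $A=\H_l$ and
\[v=\prod_{j\le l}\prod_{p>s}(L_j-Q_p),\qquad v'=\prod_{j\le l}\prod_{p\le s}(L_j-Q_p).\]
Then $v=m_\mu$ and $v'=n_\alpha$, where $\mu$ has $(1^l)$ in component $s$, $\alpha$ has $(1^l)$ in
component $r-s$, and both have $(1^{n-l})$ in component $r$. Apply Lemma~\ref{cyclo} to $\H_l$ and the
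constant colouring $s$. The sum $\sum_j\J_{j,s}$ is spanned by the standard basis elements of $\H_l$
whose shape has a node in one of the first $s$ components. By Proposition~\ref{Nbasis} for $\H_l$, this
is $\ann(v')$. So $C^l\cong Av'$ and we obtain (\ref{syzygy}). We also see that $\ann(v')$ lies in the
ideal generated by $g_s(L_1)$. By twisting, $\ann(v)$ lies in the ideal generated by
$\prod_{p\le s}(L_1-Q_p)$. Hence the two characters given by $\chi(T_0)=Q_s$, with $\chi(T_i)=q$ for all
$i\ge1$ or $\chi(T_i)=-1$ for all $i\ge1$, vanish on $\ann(v)$. They satisfy
$\chi(L_l)=q^{\pm(l-1)}Q_s$, so $\pi$ divides $\chi(v)$ for one of them.

In both cases (\ref{syzygy}) gives $\TExt^i_A(v'A,vA)\cong\TExt^{i-l}_A(vA,vA)$. Put $\bar A=A/\ann(v)$,
which is isomorphic to $vA$ and is free over $R$. The natural map $vA\otimes_A(vA)^\vee\to\End_A(vA)$ is
multiplication by $v$ on $\bar A$. Its determinant is a multiple of $\chi(v)$, because $\chi$ is a
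surjective linear form on $\bar A$ with $\chi(vh)=\chi(v)\chi(h)$. So the determinant is a multiple of
$\pi$. The map is therefore not surjective and, by McCoy's theorem, it is not injective if $\pi$ is a
zero divisor. Thus $\TExt^l_A(v'A,vA)\ne0$, and $\TExt^{l-1}_A(v'A,vA)\ne0$ if $\pi$ is a zero divisor.

It remains to pass from $A$ to $\H$. The algebra $\H$ is free as a left $A$--module, by (\ref{AK}) or
Lemma~\ref{ideals}(i). Let $U$ be the span of the basis elements (\ref{AK}) which are not in $A$. We
claim that $U$ is an $A$--bimodule; it is enough to check this over $\ZZ$. The module $U$ is stable under
right multiplication by $A$ in the first case, and under left multiplication by $A$ in the second. Since
$\tau(U)=0$, it lies in the bimodule $A^\perp=\{h\mid\tau(hA)=0\}$. Moreover, $A\cap A^\perp=0$ by
(\ref{tau}), so $U=A^\perp$, proving the claim. Hence $vA$ is an $A$--module summand of $v\H=M(\mu)$. As
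$N(\alpha)\cong v'A\otimes_A\H$, it follows that $\TExt^i_A(v'A,vA)$ is a summand of
$\TExt^i_A(v'A,M(\mu))\cong\TExt^i_\H(N(\alpha),M(\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
Assume (i). By Proposition~\ref{vanishing} we only need to consider $i=k-1$. Choose a resolution
$K_\bullet$ of $M(\mu)_\ZZ$ by finitely generated free $\H_\ZZ$--modules. It splits over $\ZZ$, so it
remains a resolution after any base change. Let $D_R$ be the complex
\[0\To n_\alpha\H m_\mu\To\Hom_{\H_\ZZ}(K_0,N(\alpha))\To\Hom_{\H_\ZZ}(K_1,N(\alpha))\To\cdots,\]
with its first term in degree $-1$. Its terms are free over $R$, and $D_R=D_\ZZ\otimes_\ZZ R$ by
Proposition~\ref{filtration}. We have $H^{-1}(D_R)=0$ and $H^i(D_R)=\TExt^i_\H(M(\mu),N(\alpha))$ for
$i\ge0$. Since $P_k$ is not a zero divisor there is an exact sequence
\[H^{k-2}(D_{R/(P_k)})\To H^{k-1}(D_R)\xrightarrow{\ P_k\ }H^{k-1}(D_R).\]
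The first term vanishes, by Proposition~\ref{vanishing} if $k\ge2$, because $P_{k-1}$ is a unit in
$R/(P_k)$. Hence $H^{k-1}(D_R)$ embeds in its localization $H^{k-1}(D_{R[1/P_k]})$, which is zero by
Proposition~\ref{vanishing}. This proves (ii).

Suppose that (i) fails, and let $l$ be minimal such that $P_l$ is not a unit. Then either $l<k$, or $l=k$
and $P_l$ is a zero divisor. In both cases (ii) fails, by Proposition~\ref{sharp}.

Call an $\Schur$--module $Y$ {\sf $k$--good} if the unit map $Y\to GFY$ is bijective and
$\Ext^i_\H(M(\Lambda),FY)=0$ for $0<i<k$. Condition (ii) says that every $\Eo(\alpha)$ is $k$--good, and
this is the case $X=\Schur$, $Y=\Eo(\alpha)$ of (iii). Conversely, assume (ii). By the long exact sequence
for the derived functors of $G$, an extension of $k$--good modules is $k$--good, and so is the kernel of a
surjection between $k$--good modules. By (\ref{ses}) and induction on $\lambda$, every $\Delta(\lambda)$ is
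$k$--good. Hence so is every $Y$ with a Weyl filtration. Now (iii) follows from the spectral sequence
$\Ext^i_\Schur(X,\Ext^j_\H(M(\Lambda),FY))\Rightarrow\Ext^{i+j}_\H(FX,FY)$.
\end{proof}

The case $k=1$ determines the exact scope of the description in \cite{M:tilt}.

\begin{Corollary}\label{when}
The module $E(\alpha)$ is tilting if and only if $E(\alpha)=\Eo(\alpha)$. This holds for all $\alpha$ if and
only if $P_1$ is not a zero divisor. For $n\ge2$ we have $P_1=(1+q)\prod_{s<t}(Q_s-Q_t)$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}(ii), a tilting module is generated by its $\omega$--weight space. The submodule of
$E(\alpha)$ generated by its $\omega$--weight space is $\Eo(\alpha)$. Now apply Theorem~\ref{main}(i) and
Theorem~\ref{faithful}.
\end{proof}

\begin{Remark}\label{minus one}
Let $R$ be a field, $r=1$, $n=2$ and $q=-1$. Then $n_{(2)}=m_{(2)}=1+T_1$ and $(1+T_1)^2=0$. So
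$n_{(2)}\H m_{(2)}=0$, whereas $\Hom_\H(M((2)),N((2)))\ne0$, and $E((2))$ is not tilting. Thus the main
theorem in the arXiv version of \cite{M:tilt} needs the further hypothesis $q^2\ne-1$, in the normalization
used there. The corresponding factor $1+q$ appears in \cite[\S6]{Rouquier}.
\end{Remark}

Finally, suppose that $R$ is a field. The {\sf dominant dimension} of a module is the number of consecutive
projective terms at the start of its minimal injective resolution. Let $e$ be minimal such that $[e]=0$, with
$e=\infty$ if there is no such integer, and put
\[\delta=\min\Big(\{\,e-1\mid e\le n\,\}\cup
   \{\,|d|+1\mid |d|<n\text{ and }q^dQ_s=Q_t\text{ for some }s\ne t\,\}\Big).\]
Then $\delta$ is the least $k$ with $P_k=0$. If there is no such $k$ then $\H$ and $\Schur$ are semisimple.

\begin{Corollary}\label{domdim}
Suppose that $R$ is a field and that $\delta$ is finite.
\begin{enumerate}
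\item The Schur functor preserves $\Ext^i$ between all modules with Weyl filtrations for $0\le i\le\delta-2$,
but not for $i=\delta-1$.
\item The full tilting module $\Eo$ has dominant dimension $\delta$, and $\Schur(\Lambda)$ has dominant
dimension $2\delta$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (i) is Theorem~\ref{faithful}. For (ii), the module $\M=\phi_\omega\Schur=\Eo(\omega)$ is projective and
self--dual, so it is also injective. Since $M(\Lambda)$ embeds in a free $\H$--module, $\Schur$ embeds in a
direct sum of copies of $\M$. As $\H$ is self--injective, the projective--injective $\Schur$--modules are
therefore exactly the modules $GI$ with $I$ an injective $\H$--module.

Let $k\ge1$. If $Y$ is $k$--good then applying $G$ to an injective resolution of $FY$ gives the first $k+1$
terms of an injective resolution of $Y$, and these terms are projective. Conversely, if $Y$ has such a
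resolution then $GF$ leaves these $k+1$ terms unchanged, so $Y$ is $k$--good. (This is M\"uller's argument
\cite{Muller}.) Now $\Eo(\alpha)\subseteq\M$, and $\Eo$ is $k$--good if and only if $k<\delta$, by
Proposition~\ref{vanishing} and Proposition~\ref{sharp}. So $\Eo$ has dominant dimension $\delta$.

For a quasi--hereditary algebra with a duality which fixes the simple modules, the dominant dimension of the
algebra is twice that of a full tilting module. This is due to Fang and Koenig \cite[Theorem 4.3]{FK}; see
\cite{CE} for the statement in this generality. It applies to $\Schur$ with the duality $\circledast$.
\end{proof}

In particular, if $\delta\ge3$ then every Specht filtration of an $\H$--module lifts to a Weyl filtration of an
$\Schur$--module, and this $\Schur$--module is unique up to isomorphism. So the multiplicities in a Specht
filtration do not depend on the filtration. For $r=1$ this is the theorem of Hemmer and Nakano \cite{HN}.

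\end{document}
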